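# Bouncing solutions from a generalized EoS: exact potential and a sharp threshold for nonlinear stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed universes that bounce, without violating the Null Energy Condition (NEC), under the Generalized Equation of State (GEoS) $p=A\rho+B\rho^\lambda$. We determine all the bounces that join two de Sitter phases and obtain their scalar field potential, which in general is not smooth at the de Sitter points. Their stability is governed by $q=3(1+A)(1-\lambda)$. For $q<6$ we prove nonlinear stability in the Einstein–scalar field theory: all nearby initial data, with no symmetry, give causally geodesically complete universes joining the same two vacua. For $q>6$, and for $q=6$ with $\lambda>0$, the bounce is unstable. For $\lambda=1/2$, previously studied to first order around $A=-1/3$, stability therefore holds exactly when $-1<A<3$. We also prove that the fluid bounce survives finite Bianchi IX anisotropy under the sharp condition $a^2(\rho-p)>4$.

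## I. Introduction

Positive spatial curvature allows a contracting universe to re-expand within general relativity, with matter that obeys the NEC. Such a bounce is a credible alternative to the initial singularity only if it does not depend on a special equation of state or on exact symmetry.

A convenient family in which to examine this is

$$p=A\rho+B\rho^\lambda .\tag{1}$$

For $A=-1/3$, $\lambda=1/2$ and $B=-2/(\sqrt3\,s)$ there is the closed solution [1,2]

$$a(t)=s\,[\cosh(t/s)-c],\qquad 0<c<1 .\tag{2}$$

Contreras, Cruz and Palma [2] described its source as a scalar field and fitted the potential with a modified Gaussian. They also showed that the homogeneous bounce persists to first order under $A\to A+\epsilon$.

Isotropic models with related equations of state have been classified by phase-plane methods [3]. The reconstruction of a potential from a given expansion is classical [4]. Haro [5] applied it to closed bounces and found neighbouring homogeneous bounces numerically. More recently, Burwig and Easson [6] gave further complete closed bounces with a canonical scalar. Linear perturbations have been followed through closed bounces in [7,8].

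For flat isotropic models, the dynamics of the scalar field that represents a fluid was studied in [9,10]. Rendall [11] stressed that this representation gives a well-posed problem without symmetry even when the fluid does not. This matters here, because the fluid behind Eq. (2) has $dp/d\rho<0$.

Without symmetry, Friedrich [12] proved the stability of de Sitter space. Ringström [13] proved future stability for *smooth* potentials with a positive nondegenerate minimum. There are also results for exponential potentials [14] and for spatially flat Chaplygin-type fluids [15]. These theorems do not cover the family (1): we will see that its closed-universe potential generically has only finitely many derivatives at the de Sitter point, and for $4<q<6$ is not even $C^3$.

In this work we prove nonlinear stability for the whole range $0<q<6$ and show that the threshold is sharp. The gauge and the hierarchy of energies are adapted from [13]. The additional step is to close the estimates with only three derivatives of the solution, uniformly over smoothings of a potential whose third derivative may be unbounded.

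Section II gives the bouncing solutions and their anisotropic extension. Section III obtains the potential. Section IV states and proves the stability theorem, and Section V contains the conclusions. Two appendices supply the linearization and the estimates. We set $8\pi G=1$.

## II. Exact bouncing solutions for arbitrary parameters

The closed Friedmann equations are

$$\rho=3H^2+\frac3{a^2},\qquad \dot\rho=-3H(\rho+p),\qquad \frac{\ddot a}a=-\frac{\rho+3p}6 .\tag{3}$$

We assume that Eq. (1) is nonlinear, so $B\neq0$ and $\lambda\ne1$, and define

$$\gamma=1+A,\qquad q=3\gamma(1-\lambda),\qquad y=1+\frac p\rho=\gamma+B\rho^{\lambda-1}.$$

By a bounce at $t=0$ we mean that $\dot a=0<\ddot a$ and $\rho+p>0$ there. This is equivalent to

$$a_0^2\rho_0=3,\qquad 0<y_0<2/3 .\tag{4}$$

The solution is even in $t$. With $N=\ln(a/a_0)$, Eq. (3) gives

$$\frac{dy}{dN}=3(1-\lambda)\,y\,(y-\gamma),\qquad 1+\dot a^2=\frac{\rho a^2}3=\exp\int_0^N(2-3y)\,dN .\tag{5}$$

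The first equation is logistic, and there are three possibilities.

1. If $\lambda<1$ and $B<0$, or if $\lambda>1$ and $A<-1$, then $q>0$ and $y$ decreases to zero. The expansion accelerates forever and $\rho$ has a positive limit.
2. If $\lambda>1$ and $-1\le A\le-1/3$, then $y$ tends monotonically to $\gamma$ and stays below $2/3$. The expansion accelerates forever and $\rho\to0$.
3. In the remaining cases $y$ increases, either to $\gamma>2/3$ or to infinity, and $\rho a^2$, as a function of $N$, tends to zero. The integral in Eq. (5) is strictly concave, so $\dot a^2$ has a second simple zero and the universe is periodic.

We call the solutions of the first class *de Sitter bounces*, and consider only these from now on. Integration of Eq. (5) gives

$$\rho=\rho_*\Big(1+\frac x\gamma\Big)^{\frac1{1-\lambda}},\qquad y=\frac{x}{1+x/\gamma},\qquad x=\frac{\gamma y_0}{\gamma-y_0}\Big(\frac{a_0}a\Big)^q>0,\tag{6}$$

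where $\rho_*=(-B/\gamma)^{1/(1-\lambda)}\equiv3H_*^2$. The time is $|t|=\int_{a_0}^a(\rho a^2/3-1)^{-1/2}da$. The exponent $q$ measures the adiabatic sound speed at the de Sitter point:

$$\frac{dp}{d\rho}(\rho_*)=\frac q3-1 .\tag{7}$$

This settles the structural question of [2] to all orders. If $A=-1/3+\epsilon$ and the initial data of Eq. (2) are kept, then $y_0=2c/3+\epsilon$. The solution is a de Sitter bounce if and only if

$$-\frac{2c}3<\epsilon<\frac{2(1-c)}3 .\tag{8}$$

Throughout this interval $q=1+3\epsilon/2<2$.

### A. Anisotropic bounces of the fluid

Consider a Bianchi IX metric $-dt^2+g(t)$, with $g(t)$ left invariant on $S^3$ and the fluid at rest. Write the volume as $2\pi^2a^3$ and put $H=\dot a/a$. Let $R$ be the scalar curvature of $g(t)$, and let $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ be the shear scalar.

**Proposition.** *Take a GEoS of the first class and a density $\rho_0$ with $0<y_0<2/3$. Every Bianchi IX solution that has $H=0$, $\rho=\rho_0$ and*

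$$a_0^2(\rho_0-p_0)>4\tag{9}$$

*at $t=0$ is causally geodesically complete, and satisfies $H\to\pm H_*$ and $\sigma\to0$ as $t\to\pm\infty$. If the inequality is strictly reversed, there are data with the given $a_0,\rho_0$ for which $t=0$ is a local maximum of the volume.*

*Proof.* The Hamiltonian constraint and the trace of the evolution equations are

$$3H^2=\rho+\sigma^2-\frac R2,\qquad \dot H+3H^2=U-\frac R3,\qquad U\equiv\frac{\rho-p}2 .\tag{10}$$

If $g_i$ are the eigenvalues of $g$ relative to the unit sphere, then $g_1g_2g_3=a^6$ and

$$R=\frac2{a^6}\Big(2\sum_{i<j}g_ig_j-\sum_i g_i^2\Big)\le\frac6{a^2},$$

by Schur's inequality.

The continuity equation is unchanged, so Eq. (6) still holds. For $a\ge a_0$ the function $a^2U=a^2\rho\,(1-y/2)$ increases with $a$, and $U\ge2\rho_*/3$. Hence

$$\frac{d^2a^3}{dt^2}\ge3a^3U\Big(1-\frac2{a^2U}\Big)\ge\kappa_0^2a^3,\qquad \kappa_0^2=2\rho_*\Big(1-\frac2{a_0^2U_0}\Big)>0 .$$

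It follows that $H>0$ and $a^3\ge a_0^3\cosh\kappa_0t$ for $t>0$.

Equation (10) also gives

$$\dot H+H^2\le\frac\rho3,\qquad 0\le\sigma^2\le3H^2-\rho+\frac3{a^2}.$$

Thus the second fundamental form $k$ is bounded, and the solution exists for all $t>0$. Since $\rho\to\rho_*$, the first inequality gives $\limsup H\le H_*$. The second then gives $H\to H_*$ and $\sigma\to0$.

Along a causal geodesic with spatial velocity $v$ we have $d^2t/d\tau^2=-k(v,v)$ and $|v|\le dt/d\tau$. As $k$ is bounded and eventually positive, $dt/d\tau$ is bounded. This proves future completeness, and time reversal gives the past.

If Eq. (9) is strictly reversed, then $a_0^2\rho_0<3$. Take the round metric and a diagonal shear with $\sigma_0^2=3/a_0^2-\rho_0$. The constraints hold, and $\dot H=U_0-2/a_0^2<0$. ∎

For a round initial slice, Eq. (9) reads $\sigma_0^2<-(\rho_0+3p_0)/4$. For the fluid and initial density of Eq. (2), it becomes $\sigma_0^2<(1-c)\rho_0/2$.

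Bounding $R$ at fixed volume is Wald's idea [16]. His sufficient condition $\Lambda>3/a^2$, however, cannot hold on a slice with $H=0$.

## III. The scalar field and its exact potential

A de Sitter bounce solves the Einstein–scalar field equations

$$R_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi+Vg_{\mu\nu},\qquad \Box\phi=\frac{dV}{d\phi},\tag{11}$$

if we set $\dot\phi=\sqrt{y\rho}$, $\phi(0)=0$ and $V=\rho(1-y/2)$. The function $\phi(t)$ is odd and analytic, has positive derivative, and has finite limits $\pm\phi_*$. Therefore $V$ is even and analytic on $(-\phi_*,\phi_*)$, and $V\ge2\rho_*/3$.

To find its behavior at the endpoints, put $\psi=\phi_*-\phi$ and $\xi=a^{-2}$. For $t>0$,

$$\psi=\int_N^\infty\sqrt{\frac{3y}{1-3\xi/\rho}}\;dN .$$

By Eq. (6), at late times the integrand is a convergent series $\sqrt{3x}\sum c_{jl}x^j\xi^l$, with $c_{00}=1$ and $c_{01}=3/(2\rho_*)$. Integrating term by term,

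$$\psi=\sqrt x\,P(x,\xi),\qquad P=\sqrt3\sum_{j,l\ge0}\frac{c_{jl}\,x^j\xi^l}{q/2+qj+2l}.\tag{12}$$

Along the solution $\xi=C_0x^{2/q}$ with a constant $C_0>0$, so that

$$(\psi^2,\;C_0\psi^{4/q})=(xP^2,\;\xi P^{4/q}).$$

The right side is an analytic map of $(x,\xi)$. Its Jacobian at the origin is invertible, because $P(0,0)=2\sqrt3/q$. Hence $x/\psi^2=P^{-2}$ is an analytic function of $(\psi^2,\psi^{4/q})$.

Equation (6) shows that $V$ is analytic in $x$, with $V=\rho_*[1+(3/q-1/2)x+O(x^2)]$. We conclude that

$$V=\rho_*+\psi^2\,\Omega(\psi^2,|\psi|^{4/q}),\qquad m^2\equiv2\,\Omega(0,0)=\frac{q(6-q)}4H_*^2,\tag{13}$$

with $\Omega$ analytic near the origin.

For $q=6$ the mass vanishes. The identity $dV/dN=\frac12\rho y\,(q-6+3\lambda y)$ then gives $V-\rho_*=-\lambda\rho_*x^2/8+O(x^3)$. Since $x\sim3\psi^2$,

$$V=\rho_*+\psi^4\,\widetilde\Omega(\psi^2,|\psi|^{2/3}),\qquad\widetilde\Omega(0,0)=-\tfrac98\lambda\rho_*,\tag{14}$$

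with $\widetilde\Omega$ analytic.

Suppose that $q\ne6$ and that $4/q$ is not an integer. Since $c_{01}\neq0$, Eq. (13) contains a nonzero term $|\psi|^{2+4/q}$, produced by the spatial curvature. The potential then has no smooth continuation through $\phi_*$.

We continue $V$ by reflection at $\pm\phi_*$, which gives a positive, periodic $C^2$ function on the real line. From now on a prime on $V$ denotes $d/d\psi$. For $q<6$ we have $4/q>2/3$, so the remainder $Q=V-\rho_*-\frac12m^2\psi^2$ satisfies

$$|Q^{(j)}(\psi)|\le C|\psi|^{8/3-j},\qquad j=0,1,2,3,\tag{15}$$

for small $\psi\ne0$.

### A. Closed form for $A=-1/3$, $\lambda=1/2$

For the solution (2), put $z^2=1/\cosh(t/s)$. Then $y=2cz^2/3$ and $\rho=3/[s^2(1-cz^2)^2]$.

Define $\vartheta$ by $d\vartheta/dt=z/(2s)$ and $\vartheta(0)=0$. One finds $(dz/d\vartheta)^2=1-z^4$, so $z$ is a Jacobi elliptic function of modulus $1/\sqrt2$, and

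$$z=\operatorname{cn}(\sqrt2\,\vartheta),\qquad \phi=\sqrt{8c}\int_0^\vartheta\frac{d\vartheta}{1-cz^2},\qquad V=\frac{3-cz^2}{s^2(1-cz^2)^2}.\tag{16}$$

The map $\vartheta\mapsto\phi$ is an analytic diffeomorphism of $\mathbb R$, and $z^2$ is even about each of its zeros. In this case the reflected potential is therefore the analytic continuation.

It has nondegenerate minima at $\pm\phi_*$, exchanged by $\phi\to-\phi$, with $m^2=5/(4s^2)$. The modified Gaussian of [2] is flat to all orders at these points, so it misses this mass.

## IV. Nonlinear stability of the bouncing solutions

Initial data for Eq. (11) consist of a metric, a second fundamental form, $\phi$ and its normal derivative on $S^3$, all smooth and satisfying the constraints. We measure the metric and $\phi$ in the Sobolev space $W^{4,2}$, and the other two in $W^{3,2}$.

**Theorem.** *Consider any de Sitter bounce, with the potential of Section III, and fix one of its time slices.*

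**(a)** *If $q<6$, all initial data sufficiently close to those of the bounce have a globally hyperbolic development on $\mathbb R\times S^3$ in which every inextendible causal geodesic is complete. At the two ends, $\phi\to\pm\phi_*$ and the principal curvatures of the slices tend to $\pm H_*$, uniformly and exponentially. The metric and the field are $C^1$ in spacetime and $W^{3,2}$ on the slices, and Eq. (11) holds almost everywhere.*

**(b)** *If $q<3$, then for sufficiently close data this development is smooth and $|\phi|<\phi_*$ everywhere. It is thus independent of how $V$ is continued.*

**(c)** *If $q>6$, or if $q=6$ and $\lambda>0$, there is $r>0$ with the following property. Some homogeneous isotropic data arbitrarily close to those of the bounce evolve to have $|\phi-\phi_*|>r$ at all late times.*

For $\lambda>0$, the bounce is therefore stable if and only if $q<6$. By Eq. (7), this is the condition $dp/d\rho<1$ at the de Sitter point.

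### A. Reduced equations

Assume $q<6$. Rescale the metric so that $H_*=1$ and $\rho_*=3$. At late times $H=1+O(a^{-\min(q,2)})$, so we may shift $t$ to make $ae^{-t}\to1$.

Let $Y_i$ be a left-invariant orthonormal frame of the unit sphere. We use the frame $X_0=\partial_t$, $X_i=e^{-t}Y_i$, for which

$$[X_0,X_i]=-X_i,\qquad [X_i,X_j]=2e^{-t}\epsilon_{ijk}X_k .\tag{17}$$

Write the frame components of the metric as

$$g_{00}=-1+u,\qquad g_{0i}=b_i,\qquad g_{ij}=\delta_{ij}+h_{ij},$$

and set

$$w=(u,b,h,\psi),\qquad Z=(u,b,\psi,X_\alpha w).$$

Note that $Z$ does not contain the undifferentiated $h$, which need not decay. We denote by $\|\cdot\|$ the norm of $W^{2,2}(S^3)$. This space is an algebra and embeds in $C^0$.

Let $\Gamma^\mu_{\alpha\beta}$ be the difference between the connections of $g$ and of $-dt^2+g_{S^3}$, and put $\mathcal D^\mu=3\delta^\mu_0-g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$. We solve

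$$R_{\mu\nu}+\nabla_{(\mu}\mathcal D_{\nu)}+2\nabla_{(\mu}t\;\mathcal D_{\nu)}=\nabla_\mu\psi\nabla_\nu\psi+Vg_{\mu\nu},\qquad \Box\psi=V' .\tag{18}$$

This is a system of quasilinear wave equations. If $\mathcal D=0$ initially, the constraints imply $\nabla\mathcal D=0$ initially. The Bianchi identity gives a linear homogeneous wave equation for $\mathcal D$. Hence smooth solutions with such data have $\mathcal D=0$ and solve Eq. (11).

By Eq. (17), the frame components of the first equation in (18) have the form

$$-g^{\alpha\beta}X_\alpha X_\beta g_{\mu\nu}+F_{\mu\nu}(g,Xg,e^{-t})=2X_\mu\psi X_\nu\psi+2(V-3)g_{\mu\nu},$$

where $F$ is smooth and has no other dependence on the point.

Setting the last argument of $F$ to zero gives the equations for flat slices, with $X_i=e^{-t}\partial_i$. In that problem, every metric with $u=b=0$ and constant $h$ is de Sitter space with $\mathcal D=0$. Therefore $F$ vanishes, for every $h$, when $Z$ and its last argument vanish. Its linear part at $h=0$ is computed in Appendix A.

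Divide the equations by $-g^{00}$ and define

$$\mathcal P=\partial_t^2-2\beta^iX_i\partial_t-G^{ij}X_iX_j,\qquad \beta^i=-\frac{g^{0i}}{g^{00}},\quad G^{ij}=-\frac{g^{ij}}{g^{00}} .$$

The system becomes

$$\begin{aligned}
\mathcal Pu+5\dot u+6u&=\mathcal N_u, &\qquad \mathcal Pb_i+3\dot b_i+2b_i&=-X_iu+\mathcal N_{b_i},\\
\mathcal Ph_{ij}+3\dot h_{ij}&=\mathcal N_{h_{ij}}, & \mathcal P\psi+3\dot\psi+m^2\psi&=\mathcal N_\psi .
\end{aligned}\tag{19}$$

For the field,

$$\mathcal N_\psi=J^\alpha X_\alpha\psi+J\psi+Q'(\psi)/g^{00},\tag{20}$$

where $J^\alpha$ and $J$ are smooth in $(h,Z,e^{-t})$ and vanish when the last two arguments do.

For the metric, the preceding remarks and Taylor's formula give

$$\mathcal N=\mathcal N_1(h,Z)\,Z+e^{-t}\mathcal N_2(h,Z,e^{-t})-2(V-3)\,g/g^{00},$$

with $\mathcal N_1,\mathcal N_2$ smooth and $\mathcal N_1(0,0)=0$.

To work with smooth solutions, replace $Q$ by $Q_n(\psi)=\zeta(n\psi)Q(\psi)$. Here $\zeta$ is smooth, vanishes on $[-1,1]$, and equals one outside $[-2,2]$. The resulting potentials $V_n$ are smooth near $\psi=0$, converge to $V$ in $C^1$, and satisfy Eq. (15) uniformly in $n$. Appendix B shows that, for small $\|\psi\|$,

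$$\|Q_n'(\psi)\|\le C\|\psi\|^{5/3},\qquad \|V_n(\psi)-3\|\le C\|\psi\|^2 .\tag{21}$$

All constants below are independent of $n$ and of the starting time $T\ge0$. In particular, for small $\delta$,

$$\|h\|+\|Z\|\le\delta\quad\Longrightarrow\quad\|\mathcal N\|\le C\big(\delta^{2/3}\|Z\|+e^{-t}\big).\tag{22}$$

### B. Stability for $q<6$

Each equation in (19) has the form $\mathcal Pf+\kappa\dot f+Mf=S$, with $\kappa>0$ and $M\ge0$. Under the assumption in Eq. (22), Appendix B constructs an energy such that

$$E[f]\simeq\|Xf\|^2+M\|f\|^2,\qquad \dot E[f]\le-\eta_0E[f]+C\|S\|^2,\tag{23}$$

for some $\eta_0>0$. Here $Xf$ stands for all four derivatives $X_\alpha f$.

*Decay.* Define

$$\mathcal E=C_1E[u]+\sum_iE[b_i]+\sum_{i,j}E[h_{ij}]+E[\psi].$$

Since $m^2>0$, we have $\mathcal E\simeq\|Z\|^2$. Choose $C_1$ large enough to absorb the source $X_iu$ in the equation for $b_i$, and then choose $\delta$ small. Equations (22) and (23) give

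$$\dot{\mathcal E}\le-2\eta\,\mathcal E+Ce^{-2t}$$

for some $0<\eta<1$.

Put $d_T=\|h(T)\|+\|Z(T)\|+e^{-T}$. Integrating this inequality, and then integrating $\dot h$, which is a component of $Z$, we obtain

$$\|Z(t)\|\le Cd_T\,e^{-\eta(t-T)},\qquad\|h(t)\|\le Cd_T .\tag{24}$$

For small $d_T$ this improves the assumption in Eq. (22) to $\delta/2$. By continuity, Eq. (24) holds as long as the solution exists.

We now use the standard continuation principle for wave systems whose principal coefficients depend on $w$ but not on its derivatives [17]. A smooth solution persists while $w$ stays in a compact subset of the region of hyperbolicity and its first derivatives stay bounded. Hence the solution $w_n$ with potential $V_n$ exists for all $t\ge T$.

*Removal of the smoothing.* On bounded time intervals, Eqs. (24) and (19) bound $w_n$, $\dot w_n$ and $\ddot w_n$ in $W^{3,2}$, $W^{2,2}$ and $W^{1,2}$ respectively. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges locally in $C^1$, and its second derivatives converge weakly.

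Equation (11) is linear in the second derivatives, and $V_n\to V$ in $C^1$. The limit therefore solves Eq. (11) with the potential $V$, and it obeys Eq. (24).

If $\psi(T)>0$ everywhere, the bound on $\dot\psi$ keeps $\psi_n$ away from zero for a short time independent of $n$. During that time all $w_n$ with large $n$ coincide, so the limit is smooth there.

*Completeness.* The metric components stay close to those of the Minkowski metric in the frame $X_\alpha$, so the compact slices are Cauchy surfaces. When $Z$ and $e^{-t}$ are set to zero, $\nabla_\alpha\nabla_\beta t$ has spatial components $-g_{ij}$ and no others. In general it differs from this by $O(|Z|+e^{-t})$. Hence the principal curvatures tend to $1$ exponentially.

Let a future-directed causal geodesic have tangent $v^\alpha X_\alpha$, with $v^0=dt/d\tau$. Causality gives $|v^i|\le Cv^0$, and so

$$\frac{d\ln v^0}{dt}=\frac{v^\alpha v^\beta\nabla_\alpha\nabla_\beta t}{(v^0)^2}\le C\big(\|Z\|+e^{-t}\big).$$

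The right side is integrable, so $v^0$ is bounded. If the affine parameter had a finite upper limit, the position and the tangent would converge, and the geodesic could be extended by Peano's theorem. This proves future completeness.

*Passage through the bounce.* Given geometric data on the slice $t=T$, choose $u=b=0$ there. Then $\dot h_{ij}=2(k_{ij}-g_{ij})$. By Eq. (A2) and the implicit function theorem, $\mathcal D=0$ determines $\dot u$ and $\dot b$ as smooth functions of $(h,Xh,e^{-T})$.

For the bounce itself,

$$h_{ij}=(a^2e^{-2T}-1)\delta_{ij},\qquad k_{ij}=Hg_{ij},\qquad\dot u=6(1-H),\qquad\dot b=0 .$$

Thus $d_T\to0$ as $T\to\infty$. Fix $T$ so large that $d_T$ is less than half the size required above.

Between this slice and its mirror image in the contracting phase, the bounce stays in a compact part of $(-\phi_*,\phi_*)$, where $V$ is analytic. Cauchy stability [18, Ch. 15] therefore applies. It states that data close to those of a smooth solution in $W^{4,2}\times W^{3,2}$ have smooth developments covering any prescribed compact time interval, with induced data close in the same norms.

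Sufficiently close data thus reach $t=T$ with small $d_T$ and with $\psi>0$. By local geometric uniqueness, their development joins smoothly to the solution constructed above. The contracting end is treated in the same way, after reversing time and the sign of $\phi$. This proves (a). ∎

### C. The range of the field for $q<3$

Put $\chi=e^{qt/2}\psi$. Since $m^2=\frac q2(3-\frac q2)$, the mass term cancels in the last equation of (19):

$$\mathcal P\chi+(3-q)\dot\chi=S,\qquad S=e^{qt/2}\mathcal N_\psi-q\beta^iX_i\chi .$$

Let $\Theta(t)=\sup_{[T,t]}(\|\chi\|+\|X\chi\|)$. For each smoothed solution, Eqs. (20), (21) and (24) give

$$\|S\|\le C\big(\|Z\|^{2/3}+e^{-t}\big)\Theta\le Cd_T^{2/3}e^{-2\eta(t-T)/3}\,\Theta .$$

Apply Eq. (23) with $\kappa=3-q>0$ and $M=0$, decreasing $\delta$ if necessary. For some $\eta_1>0$,

$$\|X\chi(t)\|\le C\big(\|X\chi(T)\|+d_T^{2/3}\Theta(t)\big)e^{-\eta_1(t-T)} .$$

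Integrating $\dot\chi$, and absorbing $\Theta$ for small $d_T$, we find

$$\|\chi(t)-\chi(T)\|\le C\big(\|X\chi(T)\|+d_T^{2/3}\|\chi(T)\|\big).\tag{25}$$

On the bounce, Eq. (12) and $\dot\psi=-\sqrt{y\rho}$ show that $\chi$ tends to a constant $\chi_*>0$ and that $\dot\chi\to0$. Choose first $T$ large and then the data close. Equation (25) gives $\chi\ge\chi_*/2$ for all $t\ge T$, uniformly in $n$.

On any bounded time interval the smoothing is therefore inactive for large $n$. The limit is smooth and has $\psi>0$. The same holds at the contracting end, which proves (b). ∎

The value $q=3$ also appears in the flat homogeneous analysis of [9]. There, for a cosmological constant plus a linear fluid, the fluid trajectory attracts at late times when the linear fluid has negative pressure.

### D. Instability beyond the threshold

Under the hypotheses of (c), Eqs. (13) and (14) show that, for small $r$,

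$$V''<0,\qquad |V'|\le|V''|\qquad\text{for }0<|\psi|\le2r .\tag{26}$$

Consider homogeneous isotropic solutions, with $\rho=\dot\psi^2/2+V$ and $v=d\psi/dN$. They satisfy $H^2(3-v^2/2)=V-3\xi$ and $\dot H+3H^2=V-2\xi$. The field equation becomes

$$\frac{dv}{dN}=\Phi\equiv-\Big(3-\frac{v^2}2\Big)\frac{(V-2\xi)v+V'}{V-3\xi}.$$

Take $N_1$ so large that $4\xi\le\min V$ for $N\ge N_1$. A solution that is expanding at $N_1$ then has $H^2\ge H_1^2\equiv\min V/12$ forever, and its density is nonincreasing. For $|\psi|\le2r$ and $|v|\le1$, Eq. (26) gives

$$\frac{\partial\Phi}{\partial\psi}=\Big(3-\frac{v^2}2\Big)\frac{-V''(V-3\xi)+V'(V'+\xi v)}{(V-3\xi)^2}\ge0 .\tag{27}$$

Let $\bar\psi$ denote the bounce, and increase $N_1$ so that $0<\bar\psi<r$ for $N\ge N_1$. At $N_1$, keep $a$ and $\psi$, increase $v$ slightly, and fix $H$ by the constraint. By continuous dependence, the resulting solution is as close to the bounce as we wish on the initial slice.

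Suppose that it has $\rho\ge\rho_*$ forever. Then $\dot\psi^2\ge2(\rho_*-V)$. Since $-d\rho=3H|\dot\psi|\,|d\psi|$, crossing the interval $r\le|\psi|\le2r$ would lower $\rho$ by at least

$$3H_1r\sqrt{2\big(\rho_*-V|_{\psi=r}\big)} .$$

For large $N_1$ and a small perturbation, this exceeds $\rho(N_1)-\rho_*$. Hence $|\psi|<2r$ forever. Moreover $v^2=2(\rho-V)/H^2\le1$, provided $r$ was chosen small and $N_1$ large. The bounce obeys the same bounds.

By Eq. (27), the difference $\Delta=\psi-\bar\psi$ satisfies

$$\Delta_{NN}=\alpha_1(N)\Delta+\alpha_2(N)\Delta_N,\qquad\alpha_1\ge0,\qquad\Delta(N_1)=0<\Delta_N(N_1).$$

While $\Delta\ge0$, the quantity $\Delta_N\exp(-\int\alpha_2\,dN)$ cannot decrease. Thus $\Delta$ increases forever, and $\psi$ is eventually bounded below by a positive constant. Then $d\rho/dN=-3\dot\psi^2\le-6(\rho_*-V)$ is bounded above by a negative constant. This contradicts $\rho\ge\rho_*$.

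Therefore $\rho$ decreases to a limit below $\rho_*$. Furthermore $\int\dot\psi^2dt<\infty$, and the second and third time derivatives of $\psi$ are bounded. It follows that $\dot\psi\to0$ and $\ddot\psi\to0$, and hence $V'(\psi)\to0$.

The only critical point in $|\psi|\le2r$ is $\psi=0$, where $V=\rho_*$. Since $V\le\rho$, the field eventually stays outside this interval. This proves (c). ∎

## V. Conclusions

The closed bounces of the GEoS (1) that join two de Sitter phases are governed by $q=3(1+A)(1-\lambda)$. Their scalar field has mass $m^2=q(6-q)H_*^2/4$ at the de Sitter points. They are nonlinearly stable, without symmetry, for $q<6$, although the potential is generically not smooth, and they are unstable for $q>6$.

For the family $\lambda=1/2$, $B<0$ of [2], de Sitter bounces exist for every $A>-1$, and they are stable exactly when $A<3$. The solution (2), and all its deformations in the exact interval (8), fall under part (b) of the theorem. Their inhomogeneous perturbations are smooth, causally geodesically complete, and confined to the reconstructed range of the field. In the fluid description, Eq. (9) gives an explicit and sharp allowance for finite anisotropy.

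We have not treated the borderline $q=6$ with $\lambda\le0$, or the stability of the second and third classes of Section II. The neighbourhood in the theorem depends on the bounce and on the initial slice, and we do not claim that it is uniform as that slice recedes to the infinite past.

## Appendix A: Linear part of the reduced equations

We linearize about $-dt^2+e^{2t}d\mathbf x^2$. The frame $X_i=e^{-t}\partial_i$ satisfies

$$\nabla_{X_0}X_\alpha=0,\qquad\nabla_{X_i}X_0=X_i,\qquad\nabla_{X_i}X_j=\delta_{ij}X_0 .$$

Let $\ell_{\mu\nu}$ be the metric perturbation, with components $(u,b_i,h_{ij})$ and trace $\ell=h_{kk}-u$. Put $\Xi_\nu=\nabla^\mu\ell_{\mu\nu}-\frac12\nabla_\nu\ell$. On a space of unit constant curvature,

$$2\,\delta(R_{\mu\nu}-3g_{\mu\nu})=-\Box\ell_{\mu\nu}+2\ell_{\mu\nu}-2g_{\mu\nu}\ell+2\nabla_{(\mu}\Xi_{\nu)} .\tag{A1}$$

The spatial covariant derivatives are

$$\begin{aligned}
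\nabla_k\ell_{00}&=X_ku-2b_k,\\
\nabla_k\ell_{0i}&=X_kb_i-h_{ki}-u\delta_{ki},\\
\nabla_k\ell_{ij}&=X_kh_{ij}-\delta_{ki}b_j-\delta_{kj}b_i,
\end{aligned}$$

and $\Box=-\partial_t^2-3\partial_t+\sum_k\nabla_{X_k}\nabla_{X_k}$.

The gauge vector has variation $\delta\mathcal D=\Upsilon-\Xi$, where $\Upsilon^\mu=\ell^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$. From $\Gamma^0_{ij}=\delta_{ij}$ and $\Gamma^i_{0j}=\delta^i_j$ we get $\Upsilon_0=-h_{kk}$ and $\Upsilon_i=-2b_i$. Hence

$$\begin{aligned}
\delta\mathcal D_0&=\tfrac12\dot u+3u+\tfrac12\dot h_{kk}-X_kb_k,\\
\delta\mathcal D_i&=\dot b_i+2b_i-X_kh_{ki}+\tfrac12X_i(h_{kk}-u).
\end{aligned}\tag{A2}$$

The terms containing $\nabla\Xi$ cancel in Eq. (18). With $L=\partial_t^2+3\partial_t-X_kX_k$, the remaining contributions to twice that equation are as follows.

| Term | $00$ | $0i$ | $ij$ |
|---|---|---|---|
| $-\Box\ell_{\mu\nu}$ | $Lu+4X_kb_k-2h_{kk}-6u$ | $Lb_i+2X_kh_{ki}+2X_iu-6b_i$ | $Lh_{ij}+4X_{(i}b_{j)}-2h_{ij}-2u\delta_{ij}$ |
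| $2\ell_{\mu\nu}-2g_{\mu\nu}\ell$ | $2h_{kk}$ | $2b_i$ | $2h_{ij}-2(h_{kk}-u)\delta_{ij}$ |
| $2\nabla_{(\mu}\Upsilon_{\nu)}$ | $-2\dot h_{kk}$ | $-2\dot b_i+2b_i-X_ih_{kk}$ | $-4X_{(i}b_{j)}+2h_{kk}\delta_{ij}$ |
| $4\nabla_{(\mu}t\,\delta\mathcal D_{\nu)}$ | $4\,\delta\mathcal D_0$ | $2\,\delta\mathcal D_i$ | $0$ |

The columns add up to $Lu+2\dot u+6u$, $\;Lb_i+2b_i+X_iu\;$ and $\;Lh_{ij}$. The field enters these equations quadratically, and its own linearized equation is $L\psi+m^2\psi=0$. This gives the linear terms of Eq. (19).

## Appendix B: Composition and energy estimates

Let $K_a$ be a right-invariant orthonormal frame on $S^3$. The fields $K_a$ and $Y_i$ are divergence free, and $K_a$ commutes with every $X_\alpha$. We take $\|f\|^2=\sum_{|I|\le2}\|K^If\|_{L^2}^2$. All integrals are over the unit sphere.

**Proof of Eq. (21).** We use an integration by parts familiar from the theory of composition in Sobolev spaces [19]. For $\alpha>0$ let

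$$\Psi(f)=\int_0^f(\tau^2+\alpha)^{-1/3}d\tau .$$

Then $|\Psi|\le3|f|^{1/3}$, so $|\Psi|/\sqrt{\Psi'}\le3(f^2+\alpha)^{1/3}$. For smooth $f$ and $K=K_a$, the Cauchy–Schwarz inequality gives

$$I_\alpha\equiv\int\Psi'(f)(Kf)^4=-3\int\Psi(f)(Kf)^2K^2f\le9\,(\|f\|_\infty^2+\alpha)^{1/3}I_\alpha^{1/2}\|K^2f\|_{L^2}.$$

Letting $\alpha\to0$, monotone convergence yields

$$\big\||f|^{-1/3}(Kf)^2\big\|_{L^2(\{f\ne0\})}\le9\,\|f\|_\infty^{2/3}\|K^2f\|_{L^2}.\tag{B1}$$

Now

$$K_aK_b\,Q_n'(f)=Q_n''(f)\,K_aK_bf+Q_n'''(f)\,K_af\,K_bf .$$

By Eq. (15), the first term has $L^2$ norm at most $C\|f\|_\infty^{2/3}\|f\|$, and so do $Q_n'(f)$ and its first derivatives. The second term obeys the same bound, by Eqs. (15) and (B1) and the inequality $2|K_afK_bf|\le(K_af)^2+(K_bf)^2$. This proves the first estimate in Eq. (21).

The second follows from the chain rule, the bounds $|V_n-3|\le Cf^2$, $|V_n'|\le C|f|$ and $|V_n''|\le C$, and the embedding $W^{1,2}\subset L^4$.

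**Proof of Eq. (23).** Set $\theta=\kappa/2$ if $M>0$, and $\theta=0$ if $M=0$. Define

$$e[f]=\int\big(\dot f^2+G^{ij}X_ifX_jf+Mf^2+2\theta f\dot f+\theta\kappa f^2\big).$$

For small $\delta$, this is equivalent to $\|Xf\|_{L^2}^2+M\|f\|_{L^2}^2$.

Using the equation for $f$ and the identity $\partial_tX_i=X_i\partial_t-X_i$, and integrating by parts, we get

$$\begin{aligned}
\dot e={}&-2\int\big[(\kappa-\theta)\dot f^2+(1+\theta)G^{ij}X_ifX_jf+\theta Mf^2\big]+2\int S(\dot f+\theta f)\\
&+\int\big[\dot G^{ij}X_ifX_jf-2(X_iG^{ij})(\dot f+\theta f)X_jf-2(X_i\beta^i)\dot f^2-4\theta\dot f\,X_i(\beta^if)\big].
\end{aligned}\tag{B2}$$

The first term is at most $-c_1e$, with $c_1>0$. The second line is bounded by $C\delta\,e$, because $\beta$, $X\beta$ and $XG$ are $O(|Z|)$.

Now put $E[f]=\sum_{|I|\le2}e[K^If]$. The commutator $[K^I,\mathcal P]f$ is a linear combination of terms

$$K^{I'}(e^{-t}K_a\mathcal G)\;K^{I''}Y_iX_\alpha f,\qquad|I'|+|I''|\le1,$$

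where $\mathcal G$ is one of the coefficients $\beta^i$, $G^{ij}$.

The field $e^{-t}K_a$ is a combination of the $X_i$ with fixed smooth coefficients. Hence $\|e^{-t}K_a\mathcal G\|\le C\|Z\|\le C\delta$. We estimate the product in $L^\infty\times L^2$ when $|I'|=0$, and in $L^4\times L^4$ when $|I'|=1$. This gives

$$\|[K^I,\mathcal P]f\|_{L^2}\le C\delta\,\|Xf\| .$$

Applying Eq. (B2) to each $K^If$ and summing,

$$\dot E\le-(c_1-C\delta)E+C\|S\|E^{1/2}.$$

For small $\delta$, Young's inequality gives Eq. (23).

## References

[1] F. Contreras, N. Cruz and E. González, arXiv:1510.02782.

[2] F. Contreras, N. Cruz and G. Palma, *Bouncing solutions from generalized EoS*, arXiv:1701.03438.

[3] M. Szydłowski and W. Czaja, arXiv:astro-ph/0306579; K. N. Ananda and M. Bruni, arXiv:astro-ph/0512224; M. Burkmar and M. Bruni, arXiv:2302.03710.

[4] G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. **8**, 667 (1991).

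[5] J. Haro, arXiv:1511.05048.

[6] N. L. Burwig and D. A. Easson, arXiv:2605.18965.

[7] C. Gordon and N. Turok, arXiv:hep-th/0206138.

[8] D. A. Easson, arXiv:2604.27103.

[9] V. Gorini, A. Kamenshchik, U. Moschella, V. Pasquier and A. Starobinsky, arXiv:astro-ph/0504576.

[10] C. Uggla, arXiv:1308.5838.

[11] A. D. Rendall, arXiv:gr-qc/0408053.

[12] H. Friedrich, Commun. Math. Phys. **107**, 587 (1986).

[13] H. Ringström, Invent. Math. **173**, 123 (2008).

[14] H. Ringström, Commun. Math. Phys. **290**, 155 (2009); L. Bernhardt, arXiv:2508.15303.

[15] P. G. LeFloch and C. Wei, arXiv:1512.03754; C. Liu and C. Wei, arXiv:1810.11788.

[16] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[17] M. E. Taylor, *Partial Differential Equations III* (Springer), Ch. 16, Sec. 3; see also T. J. R. Hughes, T. Kato and J. E. Marsden, Arch. Ration. Mech. Anal. **63**, 273 (1977).

[18] H. Ringström, *The Cauchy Problem in General Relativity* (European Mathematical Society, 2009).

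[19] G. Bourdaud, Invent. Math. **104**, 435 (1991).
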